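\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Charged fluctuators and the optimal many-electron $1/f$-noise in hopping conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithms, the longest relaxation time of a cluster of $N$ localized sites with Coulomb interaction. All geometries, all site energies and all combinations of activation and many-electron tunneling are allowed. Two kinds of cluster attain this time. One is the known chess-board. The other is a charged cluster that exchanges about $\sqrt N$ electrons at once with its surroundings. With the usual statistics of rare clusters, it follows that the known exponent $6/5$ in $-\ln\alpha_H\propto\ln^{6/5}(\nu_0/\omega)$ is optimal for three-dimensional Efros--Shklovskii hopping. In Mott and nearest-neighbor hopping, charged clusters give exponentially more noise than the fluctuators considered before. In two dimensions they lower the exponent from $4/3$ to $6/5$, and at the lowest frequencies to $1$.
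\end{abstract}
\maketitle

\section{Introduction}

The conductivity of a hopping insulator is exponentially small, and its exponent is the largest of three numbers,\cite{SE}
\begin{equation}
\xi=\Big(\frac{T_{\rm ES}}{T}\Big)^{1/2},\qquad
\xi_{\rm M}=\Big(\frac{T_{\rm M}}{T}\Big)^{1/(d+1)},\qquad
\xi_0=\frac{1}{n^{1/d}a}.
\end{equation}
They describe Efros--Shklovskii (ES), Mott and nearest-neighbor hopping in dimension $d=2,3$. Here $a$ is the localization radius, $n$ the concentration of sites, $g_0$ the bare density of states and $\kappa$ the dielectric constant. We set $k_B=1$, so that $T_{\rm ES}\sim e^2/\kappa a$ and $T_{\rm M}\sim1/g_0a^d$.

The conductivity of such materials shows $1/f$-noise,\cite{McCammon} whose strength is measured by the Hooge parameter $\alpha_H$. Noise at a frequency $\omega$ requires fluctuators that switch at the rate $\omega$, far below the attempt rate $\nu_0$. These are rare, and we write
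\begin{equation}
\alpha_H\propto e^{-F},\qquad L=\ln(\nu_0/\omega).
\end{equation}
The task of the theory is to find the most probable fluctuator with a given $L$, that is, the smallest $F(L)$.

The first candidate was a single site in a pore, a region free of other sites of low energy.\cite{Shk80,Kozub,Shk03} It gives $F\sim(L/\xi)^{2d}$, $(L/\xi_{\rm M})^{d+1}$ and $(L/\xi_0)^d$ in the three regimes. Kogan\cite{Kogan} proposed many-electron rearrangements instead. Kozub, Galperin and Vinokur\cite{KGV} and Burin, Shklovskii, Kozub, Galperin and Vinokur\cite{BSKGV} made this idea quantitative for neutral clusters with chess-board order. Balancing the activation of a domain wall against the tunneling of all electrons, Ref.~\onlinecite{BSKGV} obtained
\begin{equation}
F_{\rm cb}\sim(L/\xi)^{2d/(2d-1)},\label{cb}
\end{equation}
with the exponent $6/5$ for $d=3$ and $4/3$ for $d=2$. It also concluded that chess-boards dominate at low frequencies in the Mott and nearest-neighbor regimes. To our knowledge Eq.~(\ref{cb}) is still the best result. It comes from one geometry and two switching paths, so a better cluster could raise the noise and a better path could lower it.

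In this work we optimize over all clusters and all paths. Let $b$ be the tunneling exponent for the exchange of one electron between a cluster and the conducting network. We prove that the smallest relaxation rate $\nu$ possible for $N$ sites obeys
\begin{equation}
\ln(\nu_0/\nu)\simeq\xi N^{1-1/2d}+b\sqrt N,\label{main1}
\end{equation}
apart from an entropy of at most $2N$. Throughout, $\simeq$ means equality up to constants and powers of logarithms. The first term is attained by the chess-board. The second is attained by a cluster whose two states differ in charge by about $\sqrt N$ electrons. Placing such a cluster in a pore leads to
\begin{equation}
F\simeq\min\Big\{\Big(\frac L\xi\Big)^{\frac{2d}{2d-1}},\
\Big(\frac L{\xi_{\rm M}}\Big)^{\frac{2d+2}{d+3}},\
\Big(\frac L{\xi_0}\Big)^{\frac{2d}{d+2}}\Big\}.\label{main2}
\end{equation}
The last two entries are new. For three-dimensional ES hopping the first entry is the smallest, so there we do not lower the exponent $6/5$ but show that it is optimal. In every other regime Eq.~(\ref{main2}) improves on the earlier results in a parametrically wide range of $L$.

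The two formulas have different status. Equation (\ref{main1}) is a theorem about the model of Sec.~\ref{model}. Equation (\ref{main2}) is an optimal-fluctuation estimate. It combines the theorem with the statistical assumptions of Refs.~\onlinecite{Shk03,BSKGV}, which are listed in Sec.~\ref{noise}.

Several of our tools are borrowed. Averaging the Coulomb energy over plane cuts is due to Frank, Killip and Nam,\cite{FKN} and random partitions of Coulomb systems go back to Refs.~\onlinecite{CLY,GS}. Di Marino, Lewin and Nenna\cite{DLN} used plane cuts to bound by $O(\sqrt N)$ the spread of electron numbers among degenerate classical ground states. They also gave hierarchical examples in which this spread grows as a power of $N$. Small clusters that change their charge by two or three electrons at once were studied in Refs.~\onlinecite{RGZ,bunch}. These works concern static energies, whereas we need barriers and lifetimes.

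Section \ref{model} defines the model. Section \ref{clusters} proves Eq.~(\ref{main1}). Sections \ref{noise} and \ref{mott} derive Eq.~(\ref{main2}), and Sec.~\ref{exp} discusses experiment.

\section{Model of a cluster}\label{model}

A cluster is a set of $N$ sites ${\bf r}_i$, in space ($d=3$) or in a plane ($d=2$), with charges $q_i=\pm1/2$. Its energy is that of the Efros model,\cite{Efros}
\begin{equation}
H(q)=\sum_i\phi_iq_i+\frac{e^2}{\kappa}\sum_{i<j}\frac{q_iq_j}{r_{ij}}.\label{H}
\end{equation}
The energies $\phi_i$ are counted from the chemical potential and include the potential of the charges outside the cluster.

Any number of electrons may move in one transition $q\to q'$. Pair some of the sites that lose an electron with sites that gain one. Assign $2r/a$ to each pair at distance $r$, and $b$ to each changed site that is left unpaired and so exchanges its electron with the network. Let $A(q,q')$ be the smallest total. The transition rate is
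\begin{equation}
\Gamma(q\to q')=\nu_0\exp\Big[-A(q,q')-\frac{\max\{H(q')-H(q),0\}}{T}\Big].
\end{equation}
This includes both processes of Ref.~\onlinecite{BSKGV} and every mixture of them.

Let $p(q)$ be the Gibbs distribution. The equilibrium flux between two states is $J(q,q')=\nu_0e^{-A}\min\{p(q),p(q')\}$. The smallest nonzero relaxation rate of the master equation is
\begin{equation}
\nu=\min_f\frac{\sum_{\{q,q'\}}J(q,q')\,[f(q)-f(q')]^2}{{\rm Var}_p f},\label{var}
\end{equation}
where $f$ runs over nonconstant functions of the state. Below, $C$ and $c$ denote positive numerical constants that may change from line to line.

\section{Long-living clusters}\label{clusters}

\subsection{Upper bound on the lifetime}

Put $\Lambda_N=1$ for $d=3$ and $\Lambda_N=\ln^{1/4}(N+1)$ for $d=2$.

\begin{theorem}\label{T1}
For any positions and energies of $N$ sites,
\begin{equation}
\ln(\nu_0/\nu)\le C\,\xi N^{1-1/2d}\Lambda_N+b\sqrt N+2N .\label{upper}
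\end{equation}
\end{theorem}

The idea is to cut an arbitrary rearrangement into blocks. Each cut costs little energy, and each final block tunnels over a short total distance.

Fix two states $q$ and $q'$. On the sites where they differ, put $\delta_i=q_i'-q_i=\pm1$. A \emph{block} is a subset $Y$ of these sites. For a cut of $Y$ into parts $S$ and $S'$ define
\begin{equation}
I(S,S')=\sum_{i\in S,\,j\in S'}\frac{\delta_i\delta_j}{r_{ij}} .
\end{equation}
Suppose that flipping $Y$ takes a state of energy $H_1$ to a state of energy $H_2$. Let $H_S$ and $H_{S'}$ be the energies after flipping only $S$ or only $S'$. Since $H$ is quadratic, $H_S+H_{S'}=H_1+H_2-(e^2/\kappa)I$. Hence one of the two orders of flipping has an intermediate energy of at most
\begin{equation}
\max\{H_1,H_2\}-\frac{e^2}{2\kappa}I(S,S').\label{order}
\end{equation}
We call a block \emph{irreducible} if $I\le0$ for all its cuts. Any other block can be split without a barrier.

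Describe planes in three-dimensional space by ${\bf n}\cdot{\bf r}=t$, with the measure $dP=dt\,d\Omega_{\bf n}/4\pi$. The planes that separate two points at distance $r$ have measure $r/2$, which cancels the Coulomb denominator.\cite{FKN,DLN} For a block of $M$ sites with net charge $Q=\sum_{i\in Y}\delta_i$ this gives
\begin{equation}
\int dP\;I=\frac12\sum_{i<j}\delta_i\delta_j=\frac{Q^2-M}{4}.\label{crofton}
\end{equation}
In particular, an irreducible block has $|Q|\le\sqrt M$.

\begin{lemma}\label{L1}
For every $l>0$, one can pass from $q$ to $q'$ by flipping, one after another, disjoint irreducible blocks, each contained in a cube of side $l$, so that the energy never exceeds $\max\{H(q),H(q')\}+396Ne^2/\kappa l$.
\end{lemma}

\begin{proof}
Let $D_1,D_2,D_3$ be the sides of the smallest box with axes along the coordinates that contains $Y$. Define
\[
\Psi(Y)=\sum_{\alpha=1}^3\Big[\frac4{3l}-\frac1{\max\{D_\alpha,3l/4\}}\Big].
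\]
Then $0\le\Psi\le4/l$, and $\Psi$ does not increase when we pass to a subset. We show by induction on the number of sites that, from any state of the remaining sites, $Y$ can be flipped in the required way with the energy at most $99N\Psi(Y)e^2/\kappa$ above the higher end point.

If $Y$ is irreducible and $D=\max D_\alpha\le l$, flip it in one step. This covers single sites. If $Y$ is reducible, split it by Eq.~(\ref{order}) at no cost and apply the induction hypothesis to both parts.

Now let $Y$ be irreducible with $D>l$. Consider the planes that meet the long central axis of the box within $D/8$ of its midpoint, and whose normals make an angle $\theta\le\theta_0$ with this axis, where $\tan\theta_0=\sqrt2/8$. Their measure is
\[
\frac D4\int_0^{\theta_0}\sin\theta\cos\theta\,d\theta=\frac D{264}.
\]
Every point of the box is within $D/\sqrt2$ of the axis, so inside the box these planes stay within $D/4$ of the midplane. Each of them therefore cuts $Y$ into two nonempty parts of length at most $3D/4$ along the axis. For both parts, $\Psi$ is smaller than $\Psi(Y)$ by at least $1/3D$.

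Since $-I\ge0$ for all planes and $\int(-I)\,dP\le M/4$, one of the chosen planes has $-I\le66M/D$. By Eq.~(\ref{order}) this cut costs at most $33Ne^2/\kappa D$. The decrease of $99N\Psi e^2/\kappa$ pays for it, which completes the induction.
\end{proof}

\begin{lemma}\label{L2}
An irreducible block of $M$ sites in a cube of side $l$ can be flipped in one transition with
\begin{equation}
A\le C\,(l/a)\,M^{1-1/d}\Lambda_M^2+b\sqrt M.
\end{equation}
\end{lemma}

\begin{proof}
We first show that the charge of the block fluctuates no more than that of random points. Throw a Poisson process of planes with intensity $\mu\,dP$. Color each site by the parity of the number of planes between it and a fixed site. Two sites get different colors with probability $(1-e^{-\mu r_{ij}})/2$. The coloring is a cut, so its mean $I$ is nonpositive. Adding the diagonal terms, we get
\begin{equation}
\sum_{i,j}\delta_i\delta_jV_\mu(r_{ij})\le\mu M,\qquad V_\mu(r)=\frac{1-e^{-\mu r}}r,\quad V_\mu(0)=\mu.
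\end{equation}
The Fourier transform of $V_\mu$ is $4\pi\mu^2/[k^2(k^2+\mu^2)]$ for $d=3$, and $2\pi[k^{-1}-(k^2+\mu^2)^{-1/2}]$ for $d=2$. It is positive, and it exceeds $c\mu^{1-d}$ for $k<\mu$. Thus $\hat\delta({\bf k})=\sum_i\delta_ie^{i{\bf k}\cdot{\bf r}_i}$ obeys
\begin{equation}
\int_{k<\mu}|\hat\delta|^2\,d^dk\le CM\mu^d\qquad\text{for all }\mu>0.\label{poisson}
\end{equation}

Next we bound the tunneling length, adapting the Fourier proof\cite{BL} of the random matching bounds of Ref.~\onlinecite{AKT}. Neutralize the block by placing $|Q|$ fictitious unit charges at a point ${\bf r}_0$ of the cube. By Kantorovich--Rubinstein duality, the shortest pairing of opposite charges has the total length
\[
W=\sup_f\sum_i\delta_if({\bf r}_i),
\]
where $f$ has Lipschitz constant $1$ and $f({\bf r}_0)=0$. Extend $f$ with the same Lipschitz constant so that it vanishes farther than $\sqrt d\,l$ from the cube. Then $\int(|\nabla f|^2+f^2/l^2)\,d^dr\le Cl^d$.

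Smoothing $f$ with a Gaussian of width $s$ changes it by at most $\sqrt d\,s$. The Cauchy--Schwarz inequality applied to the smoothed function gives
\[
W\le CMs+Cl^{d/2}\Big[\int\frac{|\hat\delta|^2e^{-k^2s^2}}{k^2+l^{-2}}\,d^dk\Big]^{1/2}.
\]
The weight in this integral decreases with $k$, so it is a positive superposition of indicator functions of balls. By Eq.~(\ref{poisson}) we may therefore replace $|\hat\delta|^2$ by $CM$. For $s=lM^{-1/d}$ the integral is then at most $CM/s$ when $d=3$, and at most $CM\ln(M+1)$ when $d=2$. In both cases $W\le ClM^{1-1/d}\Lambda_M^2$. The $|Q|\le\sqrt M$ sites paired with ${\bf r}_0$ exchange their electrons with the network.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Connect each state $q$ to a ground state $q_0$ by the path of Lemma \ref{L1}. The path has at most $N$ steps. By Lemma \ref{L2} each step carries a flux $J\ge\nu_0p(q)e^{-\mathcal S}$, where
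\[
\mathcal S=C\xi^2N\frac al+C\frac la N^{1-1/d}\Lambda_N^2+b\sqrt N.
\]
The choice $l=a\xi N^{1/2d}/\Lambda_N$ gives $\mathcal S\le C\xi N^{1-1/2d}\Lambda_N+b\sqrt N$. The standard path estimate\cite{DS} now yields
\[
{\rm Var}_pf\le\sum_qp(q)[f(q)-f(q_0)]^2
\le N\sum_qp(q)\!\!\sum_{\text{path of }q}\!\!(\Delta f)^2
\le\frac{N2^Ne^{\mathcal S}}{\nu_0}\sum_{\{q,q'\}}J\,(\Delta f)^2.
\]
With Eq.~(\ref{var}) and $\ln(N2^N)\le2N$, this proves the theorem.
\end{proof}

\subsection{Chess-board cluster}

To show that a cluster is slow we must exclude all fast paths. The following criterion does this.

\begin{lemma}\label{L3}
Let $N\ge2$, and divide the states into three sets $\Omega_+,\Omega_-,\Omega_0$. Suppose that each of $\Omega_\pm$ contains a state lying at least $E$ below all states of $\Omega_0$. Suppose also that $A\ge A_0$ for all transitions between $\Omega_+$ and $\Omega_-$. Then
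\begin{equation}
\ln(\nu_0/\nu)\ge\min\{E/T,A_0\}-2N .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $p(\Omega_+)\le1/2$. In Eq.~(\ref{var}) take $f$ to be the indicator of $\Omega_+$, whose variance is at least $p(\Omega_+)/2$. Fewer than $4^N$ transitions leave $\Omega_+$. Each has $J\le\nu_0p(\Omega_+)e^{-\min\{E/T,A_0\}}$. Finally, $\ln(2\cdot4^N)\le2N$.
\end{proof}

Consider a square or cubic board with spacing $R$, an even number $K$ of sites along each edge, and $\phi_i=0$. Measure lengths in units of $R$, and put $U_R=e^2/\kappa R$ and $z_i=2q_i=\pm1$. Then $H=U_RU(z)/4$ with $U(z)=\sum_{i<j}z_iz_j/r_{ij}$. From now on $\delta_i=\pm1$ denotes the chess-board pattern, equal to $+1$ at the corner chosen as the origin. A nearest-neighbor bond is \emph{broken} if its ends have equal $z$, and $B$ is the number of broken bonds.

Chess-board order of the periodic lattice Coulomb gas is well known.\cite{FILS} We need a bound on the wall energy that holds with free boundaries.

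\begin{lemma}\label{L4}
There is a constant $\chi>0$ such that, for all $z$ and all even $K$,
\begin{equation}
U(z)-U(\delta)\ge\chi B-CK^{d-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G_t$ be the matrix $e^{-t^2(x-x')^2}$ on the integers. From $1/r=(2/\sqrt\pi)\int_0^\infty e^{-t^2r^2}dt$ we have
\[
U(z)-U(\delta)=\frac1{\sqrt\pi}\int_0^\infty dt\,\big[z\cdot G_t^{\otimes d}z-\delta\cdot G_t^{\otimes d}\delta\big].
\]
The Fourier transform of $G_t$ is a theta function. By Jacobi's product formula its minimum is at $k=\pi$, where it equals $\tau_t=\sum_x(-1)^xe^{-t^2x^2}\in(0,1)$. So $G_t=\tau_t\openone+P_t$ with $P_t$ nonnegative definite. Expand $G_t^{\otimes d}$ in powers of $P_t$. The term without $P_t$ does not depend on $z$ and drops out.

The terms with one factor $P_t$ describe independent lattice lines with the pair potential $v(x)=(2/\sqrt\pi)\int_0^\infty\tau_t^{d-1}e^{-t^2x^2}dt$. Poisson summation gives
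\begin{equation}
v(x)=\sum_y\frac{(-1)^y}{\sqrt{x^2+y^2}}=2\sum_mK_0(\pi|m|x)\quad(d=2),\qquad
v(x)=2\sum_{\bf m}\frac{e^{-\pi|{\bf m}|x}}{|{\bf m}|}\quad(d=3).\label{v}
\end{equation}
Here $K_0$ is the Macdonald function, and $m$ and both components of ${\bf m}$ run over the odd integers. In both cases $v$ is strictly convex and decreases to zero. We can thus use convexity, as for one-dimensional lattice gases.\cite{Hubbard} For integer $x\ge1$,
\[
v(x)=\sum_{j\ge2}c_j\max\{j-x,0\},\qquad c_j=v(j-1)-2v(j)+v(j+1)>0.
\]
Up to a constant, the energy of a line is therefore $\frac12\sum_jc_j\sum(\text{sum of $z$ in a window of length }j)^2$. The inner sum includes the windows truncated by the boundary. The alternating pattern minimizes every square, and each broken bond adds $2c_2$ through $j=2$. These terms contribute at least $\chi B$ with $\chi=2c_2$.

The terms with two or three factors $P_t$ are nonnegative on $z$. On $\delta$ they equal $\zeta_t^2$ for $d=2$ and $3K\tau_t\zeta_t^2+\zeta_t^3$ for $d=3$. Here $\zeta_t$ is the value of the form $P_t$ on an alternating line of $K$ sites:
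\[
\zeta_t=2\sum_{j\ge1}(-1)^{j+1}f(j)=\sum_{j\ge0}\big[2f(2j+1)-f(2j)-f(2j+2)\big],\qquad f(x)=\min\{x,K\}\,e^{-t^2x^2}.
\]
The second expression is bounded by the total variation of $f'$ on $x>0$. After the rescaling $x\to x/t$ this variation is seen to be bounded uniformly in $t$ and $K$. For $t\ge1$ the first expression is at most $Ce^{-t^2}$. Hence $0\le\zeta_t\le Ce^{-t^2}$ for all $t$, and these terms contribute at least $-CK^{d-2}$.
\end{proof}

\begin{theorem}\label{T2}
Let $b\ge\xi$ and let $K$ be large. The board with $N=K^d$ sites and $R=a\xi N^{-1/2d}$ has
\begin{equation}
\ln(\nu_0/\nu)\ge c\,\xi N^{1-1/2d}-2N.
\end{equation}
\end{theorem}

\begin{proof}
Put $s_i=z_i\delta_i$, so that a bond is broken exactly when $s$ differs at its ends. Let $\Omega_\pm$ consist of the states with $\pm\sum s_i>N/2$, and let $\Omega_0$ be the rest. In $\Omega_0$ there are at least $3N^2/16$ pairs of sites with opposite $s$. Join each pair by a path that adjusts one coordinate after another. Each path contains a broken bond, and each bond lies on at most $K^{d+1}$ paths. So $B\ge3K^{d-1}/16$, and Lemma \ref{L4} gives $E\ge cU_RN^{1-1/d}$.

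A transition between $\Omega_+$ and $\Omega_-$ changes more than $N/2$ sites, so $A_0\ge(N/2)\min\{R/a,b\}=NR/2a$. Lemma \ref{L3} completes the proof.
\end{proof}

Thus mixed paths do not spoil the lifetime estimated in Refs.~\onlinecite{KGV,BSKGV}. In three dimensions it matches the first term of Eq.~(\ref{upper}) up to a constant.

\subsection{Charged cluster}

To attain the second term of Eq.~(\ref{upper}) we attach weakly bound satellite sites to one edge of a flat board. The board forces all the satellites to have the same charge, in spite of their mutual repulsion. The same flat cluster serves for $d=2$ and $d=3$.

\begin{theorem}\label{T3}
For every sufficiently large integer $Q$ and every $R$ there is a planar cluster with $N\le CQ^2\ln^2Q$ sites, smallest spacing $R$ and diameter $D\le CRQ\ln Q$ such that
\begin{equation}
\ln(\nu_0/\nu)\ge\min\{cQU_R/T,\ bQ/2\}-2N.\label{charged}
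\end{equation}
The bound still holds if each site is displaced by at most $\eta R$ and given an energy $|\phi_i|\le\eta U_R$, where $\eta=cQ/(N\ln N)$.
\end{theorem}

\begin{proof}
\emph{Construction.} Take $\chi$ and $v$ for $d=2$. Fix an integer $h\ge16/\chi$ and put
\[
\gamma=\min\big\{\tfrac12[v(h)-v(h+1)],\ \chi/8\big\}.
\]
Let $m$ be the smallest even integer with $m\ge16(1+\ln Q)/\gamma$, and let $K=3mQ$. The board occupies the points $0\le x,y<K$. The satellites are at $(x_k,-h)$, where $x_k=m(Q+k-1)$ and $k=1,\dots,Q$. All $\phi_i$ are zero, and $N=K^2+Q$.

Write the satellite charges as $u_k/2$ with $u_k=\pm1$. The site $(x_k,0)$ is the \emph{anchor} of satellite $k$. It has $\delta=+1$, and we denote its value of $s=z\delta$ by $s_k$. The two reference states are $z=\pm\delta$, $u_k=\mp1$. They have equal energy, and $Z=\sum z_i+\sum u_k$ equals $\mp Q$ in them.

\emph{Potential at a satellite.} Let $f_i$ be the inverse distance from satellite $k$ to the board site $i$, and let $\Phi_k(z)=\sum_iz_if_i$. We use two facts.

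(a) Along a column, $f$ decreases with $y$. So an alternating sum over the top part of a column is bounded by its first term.

(b) The sum over a whole column is $\sum_j[f(x,2j)-f(x,2j+1)]$. It lies between $0$ and $f(x,0)$, and each bracket decreases with $|x-x_k|$. So an alternating sum over all columns beyond a given one, counted away from $x_k$, is bounded by $f$ at the foot of the first of them.

Form a spanning tree of the board from the bottom row and all the columns, rooted at the anchor. Summation by parts along the tree gives
\[
\Phi_k(z)-s_k\Phi_k(\delta)=\sum_{\text{tree bonds}}(s_{\rm child}-s_{\rm parent})\sum_{i\in\text{subtree of child}}\delta_if_i .
\]
Only broken bonds contribute. By (a) and (b), each contributes at most twice its inverse distance from the satellite. For a given bond, the sum of these inverse distances over all satellites is at most $2/h+2(1+\ln Q)/m$. Therefore
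\begin{equation}
\sum_k|\Phi_k(z)-s_k\Phi_k(\delta)|\le4B\Big[\frac1h+\frac{1+\ln Q}m\Big]\le\frac{\chi B}2.\label{pot}
\end{equation}
The same summation with $f_i\equiv1$ gives $|\sum z_i|\le2B$.

If the rows were infinite, Eq.~(\ref{v}) would give $\Phi_k(\delta)=\sum_{y=0}^{K-1}(-1)^yv(h+y)\ge2\gamma$. By (b), the missing columns on each side change this by at most $3/K$. Since $6/K\le\gamma$, we have $\Phi_k(\delta)\ge\gamma$.

\emph{Energy.} Let $w$ be the number of satellites with $u_k=s_k$, that is, with the wrong sign relative to their anchors. The mutual energy of the satellites is at most $Q(1+\ln Q)/m\le\gamma Q/16$ in absolute value. Together with Lemma \ref{L4} and Eq.~(\ref{pot}) this gives
\begin{equation}
U-U_{\rm ref}\ \ge\ \frac{\chi B}2+\sum_k(1+u_ks_k)\Phi_k(\delta)-\frac{\gamma Q}8-C
\ \ge\ \gamma(4B+2w)-\frac{\gamma Q}8-C.\label{en}
\end{equation}

\emph{Charge.} Let $Q_\pm$ be the numbers of anchors with $s_k=\pm1$. Form $\min\{Q_+,Q_-\}$ disjoint pairs of anchors of opposite sign. Join the $j$th pair by a path that goes up one column, along row $j$, and down the other column. These paths share no bonds, and each contains a broken bond. Hence $\min\{Q_+,Q_-\}\le B$, so $|\sum s_k|\ge Q-2B$ and
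\begin{equation}
|Z|\ge\Big|\sum s_k\Big|-2w-\Big|\sum z_i\Big|\ge Q-4B-2w.\label{Z}
\end{equation}

\emph{Lifetime.} Let $\Omega_\pm=\{\pm Z>Q/2\}$ and $\Omega_0=\{|Z|\le Q/2\}$. In $\Omega_0$, Eq.~(\ref{Z}) gives $4B+2w\ge Q/2$. Then Eq.~(\ref{en}) gives $U-U_{\rm ref}\ge\gamma Q/4$ for large $Q$, so that $E=\gamma QU_R/16$.

Hops inside the cluster conserve $Z$, and an exchange with the network changes it by $2$. A direct transition between $\Omega_+$ and $\Omega_-$ must therefore exchange more than $Q/2$ electrons, and $A_0=bQ/2$. Lemma \ref{L3} now gives Eq.~(\ref{charged}).

The allowed perturbations change any energy by at most $C\eta U_R(N+\sum_{i<j}r_{ij}^{-2})\le C\eta U_RN\ln N$. For a small enough constant in $\eta$ this is below $E/4$, which leaves a barrier of $E/2$.
\end{proof}

For small enough $R$, Theorem \ref{T3} gives $\ln(\nu_0/\nu)\ge cb\sqrt N/\ln N-2N$. Theorems \ref{T1}--\ref{T3} together establish Eq.~(\ref{main1}) for $b\ge\xi$. This condition holds in a hopping insulator, where $b$ is at least the exponent of the conductivity.

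\section{Conductivity noise}\label{noise}

We now pass from lifetimes to noise. This step and the next section are estimates with exponential accuracy, based on the assumptions of Refs.~\onlinecite{Shk03,BSKGV}.

(i) Sites are distributed independently in space and energy. An $N$-site fluctuator has probability $e^{-\lambda N}$, with $\lambda$ at least of order unity.

(ii) The medium outside a pore acts as a reservoir, and the energies of the sites left inside it are additive.

(iii) The coupling to the current and the requirement of a level splitting below $T$ contribute only algebraic factors to $\alpha_H$.

A charged cluster acts on the current as a one-electron trap does, through its potential and through the number of electrons left in the network.\cite{Shk03} We consider $1\ll F\ll L$. The second inequality is the condition for a spectrum close to $1/f$, and it makes the terms $2N$ negligible.

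Place the cluster of Theorem \ref{T3} at the center of an empty pore of radius $\rho\gg D$, so that $b\sim\rho/a$. By Eq.~(\ref{charged}) the cluster is slow enough if
\begin{equation}
\rho\sim\frac{La}{Q},\qquad R\sim\frac{a\xi^2Q}{L}.\label{rhoR}
\end{equation}
The pore is $Q$ times smaller in radius than that of a one-electron trap, because all the electrons have to cross it together. As $\rho$ varies, the switching rate passes continuously through $\omega$.

Each site of the cluster must lie in a cell of coordinate--energy space that contains $g_0(\eta R)^d\eta U_R$ sites on average. Hence $\lambda$ is only logarithmically large, and $\lambda N\simeq Q^2$. The pore is empty with probability $\exp(-Cn\rho^d)$. Therefore
\begin{equation}
F\simeq Q^2+\Big(\frac L{\xi_0Q}\Big)^d .
\end{equation}
The minimum is at $Q\simeq(L/\xi_0)^{d/(d+2)}$ and equals
\begin{equation}
F_0\simeq(L/\xi_0)^{2d/(d+2)}=
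\begin{cases}(na^2)^{1/2}\,\ln(\nu_0/\omega), & d=2,\\ (na^3)^{2/5}\,\ln^{6/5}(\nu_0/\omega), & d=3.\end{cases}\label{F0}
\end{equation}

Two conditions must be checked. First, the cluster must fit into the pore. With $D\simeq QR$ and $Q^2\simeq F$,
\begin{equation}
\frac D\rho\simeq\frac{\xi^2Q^3}{L^2}\simeq\Big[\frac F{(L/\xi)^{4/3}}\Big]^{3/2}.\label{small}
\end{equation}
This ratio is small whenever $F\ll F_{\rm cb}$, that is, whenever the charged cluster is the more probable one. The same ratio controls screening. The medium outside the pore can lower the energy of the charge $Q$ by about $Q^2e^2/\kappa\rho$, which is a fraction $D/\rho$ of the barrier $LT$. For charged defects of the board it removes only a similar fraction of their long-range self-energy, and that energy was discarded in Lemma \ref{L4}.

Second, the classical Hamiltonian (\ref{H}) requires $R\gg a$, or
\begin{equation}
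F\gg(L/\xi^2)^2 .\label{valid}
\end{equation}
Equation (\ref{cb}) has an analogous limit, since the optimal spacing of the chess-board also shrinks as $L$ grows.

For nearest-neighbor hopping $\xi_0>\xi$, and so $F_0<F_{\rm cb}$ for all $L>\xi_0$. Within the range (\ref{valid}), chess-boards do not take over at low frequencies, and $F$ depends on temperature only logarithmically.

For $d=2$, Eq.~(\ref{F0}) is linear in $L$. The spectrum is then $\omega^{-1+\beta}$ with $\beta=dF/dL\simeq(na^2)^{1/2}$, whereas chess-boards give a $\beta$ that grows as $L^{1/3}$. Even in the ES regime, Eq.~(\ref{F0}) beats Eq.~(\ref{cb}) in the range $\xi^4/\xi_0^3\ll L\ll\xi^4/\xi_0$.

\section{Mott variable range hopping}\label{mott}

When the band of site energies is wide, only the sites near the Fermi level have to be removed from the pore. Suppose that every remaining site costs at least $\varepsilon$ to charge or discharge. An electron leaving the cluster then either crosses the pore or changes the occupation of one of these sites. In the second case the energy $\varepsilon$ is present before or after the transition. Hence $b\sim\min\{\rho/a,\varepsilon/T\}$, and Eq.~(\ref{rhoR}) must be supplemented by $\varepsilon\sim LT/Q$.

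The cluster shifts the levels at distance $r$ by about $Qe^2/\kappa r$, so the window to be cleared is $\varepsilon+Qe^2/\kappa r$. The mean number of sites in it is of order
\[
g_0\rho^d\varepsilon+g_0\rho^{d-1}Qe^2/\kappa .
\]
The ratio of the second term to the first is again the small parameter (\ref{small}). The Coulomb gap can only reduce this number. Thus
\begin{equation}
F\simeq Q^2+\Big(\frac L{\xi_{\rm M}Q}\Big)^{d+1},
\end{equation}
and the minimum over $Q$ is
\begin{equation}
F_{\rm M}\simeq(L/\xi_{\rm M})^{\frac{2d+2}{d+3}}=
\begin{cases}(T/T_{\rm M})^{2/5}\,\ln^{6/5}(\nu_0/\omega), & d=2,\\ (T/T_{\rm M})^{1/3}\,\ln^{4/3}(\nu_0/\omega), & d=3.\end{cases}\label{FM}
\end{equation}

This is smaller than the one-electron result for all $L>\xi_{\rm M}$. It is smaller than $F_{\rm cb}$ for $L>\xi^{10}/\xi_{\rm M}^9$ when $d=2$, and for $L<\xi_{\rm M}^{10}/\xi^9$ when $d=3$. In the Mott regime $\xi_{\rm M}>\xi$. There the two-dimensional condition holds for every $L>\xi_{\rm M}$, and the three-dimensional range is wider than $\xi_{\rm M}$ by the factor $(\xi_{\rm M}/\xi)^9$.

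It remains to ask whether some other fluctuator does better. Consider one with probability $e^{-F}$. By assumption (i) it has $N\lesssim F$ sites. Its isolation is limited as well. The mean number of sites within the distance $ba$ and the energy $bT$ is
\[
(ba)^d\int_0^{bT}g(\epsilon)\,d\epsilon\sim\min\big\{(b/\xi)^{2d},\ (b/\xi_{\rm M})^{d+1},\ (b/\xi_0)^d\big\},
\]
where $g$ is the density of states including the Coulomb gap. At most of order $F$ of these sites can be removed. Once their number is well above $F$, enough remain to receive the $\sqrt N$ exchanged electrons. Therefore
\[
b\lesssim\xi F^{1/2d}+\xi_{\rm M}F^{1/(d+1)}+\xi_0F^{1/d}.
\]
Insert both bounds into Theorem \ref{T1}. Since $\frac12+\frac1{2d}\le1-\frac1{2d}$ for $d\ge2$, we obtain, up to logarithms,
\begin{equation}
L\lesssim\xi F^{\frac{2d-1}{2d}}+\xi_{\rm M}F^{\frac{d+3}{2d+2}}+\xi_0F^{\frac{d+2}{2d}} .
\end{equation}
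One of the three terms must be comparable to $L$, so $F$ is not smaller than the least of $F_{\rm cb}$, $F_{\rm M}$ and $F_0$. This completes the derivation of Eq.~(\ref{main2}). Table \ref{tab} compares it with the earlier results.

\begin{table}[h]
\caption{The exponent $F=-\ln\alpha_H$, up to constants and logarithms. A smaller $F$ means stronger noise. The new entries apply for $1\ll F\ll L$ and under condition (\ref{valid}).}\label{tab}
\begin{tabular}{|c|c|c|c|}\hline
$d$ & hopping & Refs.~\onlinecite{Shk80,Shk03,BSKGV} & optimal value\\ \hline
2 & ES & $(L/\xi)^{4/3}$ & $\min\{(L/\xi)^{4/3},(L/\xi_{\rm M})^{6/5},L/\xi_0\}$\\
2 & Mott & $\min\{(L/\xi_{\rm M})^3,(L/\xi)^{4/3}\}$ & $\min\{(L/\xi_{\rm M})^{6/5},L/\xi_0\}$\\
2 & nearest neighbor & $\min\{(L/\xi_0)^2,(L/\xi)^{4/3}\}$ & $L/\xi_0$\\ \hline
3 & ES & $(L/\xi)^{6/5}$ & $(L/\xi)^{6/5}$\\
3 & Mott & $\min\{(L/\xi_{\rm M})^4,(L/\xi)^{6/5}\}$ & $\min\{(L/\xi_{\rm M})^{4/3},(L/\xi_0)^{6/5},(L/\xi)^{6/5}\}$\\
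3 & nearest neighbor & $\min\{(L/\xi_0)^3,(L/\xi)^{6/5}\}$ & $(L/\xi_0)^{6/5}$\\ \hline
\end{tabular}
\end{table}

\section{Relation to experiment}\label{exp}

The data on implanted silicon\cite{McCammon} were fitted in Ref.~\onlinecite{BSKGV} with the three-dimensional ES law. Our results leave that fit unchanged. They add that its functional form does not depend on the choice of a chess-board geometry.

The new predictions concern the other regimes. For Mott hopping, $-\ln\alpha_H$ should vary as $T^{2/5}$ in two dimensions and as $T^{1/3}$ in three. Chess-boards would give $T^{2/3}$ and $T^{3/5}$. For nearest-neighbor hopping the exponent should stay nearly independent of temperature even below the frequencies where one-electron traps become too rare. A weak temperature dependence has been seen in germanium and in GaAs channels,\cite{Shlimak,Pokrovskii} but one-electron traps explain it too.\cite{Shk03} A more specific signature would be a slow telegraph signal in which a local electrometer sees several electrons arrive together.

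We do not attempt a fit. The constants in Theorem \ref{T3} are very unfavorable, because the proof puts the satellites far from the board, where their binding $\gamma$ is exponentially weak. At laboratory frequencies $L$ is only about $30$, so constants and logarithms can outweigh the differences between the exponents. Equation (\ref{main2}) should be read as an asymptotic law.

\section{Conclusions}\label{concl}

The logarithm of the lifetime of $N$ Coulomb-coupled sites is bounded, apart from entropy and logarithms, by $\xi N^{1-1/2d}+b\sqrt N$. Both terms can be attained. A cluster can be slow because its electrons must move together within it, or because they must leave it together.

The first mechanism is the chess-board of Refs.~\onlinecite{KGV,BSKGV}. Under the usual statistical assumptions it is the optimal fluctuator inside the Coulomb gap, and its three-dimensional exponent $6/5$ cannot be lowered by any choice of cluster. The second mechanism dominates when pores are cheaper than the Coulomb gap would suggest. It gives the laws (\ref{F0}) and (\ref{FM}), and lowers the two-dimensional exponent from $4/3$ to $6/5$ and then to $1$.

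Theorem \ref{T1} makes no statistical assumption. It therefore also applies if large fluctuators are not exponentially rare, as in the glassy scenarios of Ref.~\onlinecite{KGV}, and it fixes the least number of sites that a slow process must involve. Whether assumption (i) holds in the interacting ground state remains open.

\end{document}
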